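# Maximal finite symplectic matrix groups in dimension 2pᵏ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirschmer classified the maximal finite symplectic subgroups of $\mathrm{GL}_{2n}(\mathbb Q)$ for $n\le 11$. We classify the irreducible ones for every $n=p^k$, where $p\ge5$ is prime. We also classify the irreducible maximal finite subgroups of $\mathrm{GL}_{p^k}(K)$ for $K=\mathbb Q$ and for every imaginary quadratic field $K$.

## 1. Introduction and results

A finite subgroup of $\mathrm{GL}_{2n}(\mathbb Q)$ is *symplectic* if it preserves a nondegenerate alternating form. It is *s.i.m.f.* if it is irreducible and maximal among finite symplectic subgroups.

**Previous results.** Kirschmer [K1, K2] reduced the classification of maximal finite symplectic groups to the s.i.m.f. case, and solved it for $n\le11$. The numbers of conjugacy classes are
$$2,\ 6,\ 4,\ 28,\ 5,\ 32,\ 5,\ 91,\ 10,\ 36,\ 6.$$
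He also constructed some infinite families and restricted the Fitting subgroup when $n$ is prime. To my knowledge, no complete classification was known for any $n>11$.

The irreducible maximal finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ are known for $n\le31$; see [NP, N]. Over $\mathbb C$, Dixon and Zalesskii [DZ] described the primitive groups of prime degree. The characters of prime power degree of quasisimple groups were determined in [MZ, BBOO]. These results over $\mathbb C$ do not decide maximality over a given number field.

**What is new.** We give a complete and irredundant classification for all $n=p^k$ with $p\ge5$. Only $n=5,7,11$ are covered by [K1]. The first new dimensions are $26,34,38,46,50$. Other values of $n$, including $n=12$, are not treated.

The proof depends on the classification of finite simple groups and needs no new machine computation. The reduction through primitivity, the generalized Fitting subgroup and generalized Bravais groups follows the strategy of [NP, K1].

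### Notation

Fix a prime $p\ge5$. Let $K$ be $\mathbb Q$ or an imaginary quadratic field. Call $K$ *special* if $K=\mathbb Q(\sqrt{-\ell})$ for a prime $\ell=2p^b+1$ with $b\ge1$. In that case put $L=\mathbb Q(\zeta_\ell)$, so that $[L:K]=p^b$.

The letter $F$ denotes any of these fields $K$ or $L$. Its group $\mu_F$ of roots of unity has order prime to $p$, and it has no real quadratic subfield. For odd $q$ put $q^*=(-1)^{(q-1)/2}q$.

An *$F$-atom* is a finite, nonabelian simple, absolutely irreducible subgroup $S\le \mathrm{GL}_d(F)$, with $d$ a power of $p$, taken up to conjugacy. The following atoms are called *basic*. Here $r$ and $m$ are odd primes and $q$ is a prime power. The parameter $e$ is explained in §2.

| Row | $S$ | Degree $d$ | Character and conditions |
|---|---|---|---|
| 1 | $\mathrm{Alt}(d+1)$ | $d\ge11$ | deleted permutation character |
| 2 | Lie type in characteristic $p$, BN-rank $\ge2$ | $\lvert S\rvert_p$ | Steinberg |
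| 3 | $\mathrm{PSL}_2(2^f)$ | $2^f\pm1\ge17$ | the rational character of degree $d$ |
| 4 | $\mathrm{PSp}_{2s}(r)$, $s\ge1$ | $(r^s\pm1)/2$ | Weil; $\sqrt{r^*}\in F$ |
| 5 | $\mathrm{PSp}_{s}(r^2)$, $s$ even | $(r^s+1)/2$ | Weil; $\sqrt{r^*}\notin F$ |
| 6 | $\mathrm{PSL}_m(q)$, $q$ odd, $m\nmid q-1$ | $\frac{q^m-1}{q-1}$ | Weil, $e=2$; $q\neq3$ if $\sqrt{-3}\in F$ |
| 7 | $\mathrm{PSU}_m(q)$, $m\nmid q+1$ | $\frac{q^m+1}{q+1}$ | Weil, $1<e\mid q+1$, $\zeta_e\in F$; $(m,q,e)\ne(3,3,2)$ |
| 8 | $\mathrm{Sp}_6(2)$, $Co_2$, $Co_3$ | $7,\ 23,\ 23$ | the unique character of that degree |

If $K$ is special, the $L$-atoms in row 7 with $e\in\{\ell,2\ell\}$ are called *special atoms*.

A multiset of $F$-atoms has a *product* $E=S_1\otimes\dots\otimes S_t\le\mathrm{GL}_d(F)$. The empty product is the trivial group of degree 1. Put
$$\widehat E=N_{\mathrm{SL}_d(F)}(E),\qquad X(E)=\mu_F\times\widehat E .$$
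Lemma 2 describes these finite groups explicitly.

If $E$ is a product of special atoms, let $Y(E)$ be a maximal finite group of $\mathrm{Gal}(L/K)$-semilinear maps of $L^d$ normalizing $E$. It is unique up to conjugacy by Lemma 3. We regard it as a subgroup of $\mathrm{GL}_{dp^b}(K)$.

### Results

**Theorem A.** Up to conjugacy, the irreducible maximal finite subgroups of $\mathrm{GL}_{p^k}(K)$ are exactly the groups $H\wr \mathrm{Sym}(w)$, where $w\cdot\deg H=p^k$ and $H$ is of one of the following types.

* **Type I.** $H=X(E)$, where $E$ is a product of basic $K$-atoms.
* **Type II.** $K$ is special and $H=\widehat E_0\otimes Y(E_1)$, where $E_0$ is a product of basic $K$-atoms and $E_1$ is a nonempty product of special atoms.

Two such groups are conjugate if and only if they have the same $w$, the same type and the same multisets of atoms, the multiset of $E_1$ being taken up to $\mathrm{Gal}(L/K)$. The group is primitive if and only if $w=1$.

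Type II requires that $(q^m+1)/(q+1)$ be a power of $p$ and that a prime $2p^b+1$ divide $q+1$. Then $q\ge2p^b$, so $\deg H>p^{3b}$. Hence type II does not occur for $k\le3$. It also does not occur for $p\equiv1\pmod 3$, since then $3\mid 2p^b+1$. I know no instance of type II, and the theorem holds whether or not one exists.

**Theorem B.** The $\mathrm{GL}_{2p^k}(\mathbb Q)$-classes of s.i.m.f. groups correspond bijectively, by restriction of scalars, to the following classes of Theorem A.

1. All classes for $K=\mathbb Q(i)$ and for $K=\mathbb Q(\sqrt{-3})$.
2. For $K=\mathbb Q(\sqrt{-r})$, with $r\ge7$ prime and $r\equiv3\pmod4$: the classes of type I with at least one atom from row 4, and the classes of type II.

The symplectic primitive groups, in the sense of [K1], are those with $w=1$.

**Corollary C.** For a prime $p\ge11$, the number of s.i.m.f. classes in dimension $2p$ is
$$4+2[p=2^f\pm1\text{ for some }f]+4[p=23]+[2p+1\text{ is prime}]+\delta+2\nu+\sum\omega(q).$$
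Exactly two of these classes are imprimitive. The terms are as follows.

* A bracket is 1 if its condition holds and 0 otherwise.
* $\delta=0$ unless $2p-1$ is an even power of a prime $r$. In that case $\delta=3$ if $3<r\equiv3\pmod 4$, and $\delta=2$ otherwise.
* $\nu$ is the number of pairs $(m,q)$ with $q$ odd and $p=(q^m-1)/(q-1)$.
* The sum is over the pairs $(m,q)$ with $p=(q^m+1)/(q+1)$, and
$$\omega(q)=\#\{e\in\{2,4\}:e\mid q+1\}+\#\{e\in\{2,3,6\}:e\mid q+1\}.$$

For all primes $p$ outside a set of relative density zero, there are exactly four classes:
$$C_4\wr\mathrm{Sym}(p),\quad C_6\wr\mathrm{Sym}(p),\quad C_4\times\mathrm{Sym}(p+1),\quad C_6\times\mathrm{Sym}(p+1).$$

Below dimension 100, Theorem B adds the following columns to Kirschmer's table.

| $2n$ | 26 | 34 | 38 | 46 | 50 | 58 | 62 | 74 | 82 | 86 | 94 | 98 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| primitive | 6 | 4 | 2 | 7 | 9 | 3 | 6 | 2 | 5 | 6 | 2 | 6 |
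| total | 8 | 6 | 4 | 9 | 14 | 5 | 8 | 4 | 7 | 8 | 4 | 11 |

## 2. Quoted results

We use Clifford theory, Zsigmondy's theorem, the solvability of outer automorphism groups of simple groups, and the Atlas [A]. We also use the following.

**(Q1)** [BS] If an irreducible character $\theta$ has Schur index $c$ over $\mathbb Q$, then $\zeta_c\in\mathbb Q(\theta)$.

**(Q2)** [MZ, Theorem 1.1; BBOO] Let $S$ be nonabelian simple, and let $\chi$ be an irreducible character of degree $d=p^a>1$, with $p\ge5$. Then one of the following holds. For the identification and properties of the Weil characters see [TZ1, TZ2].

* **(a)** $S=\mathrm{Alt}(d+1)$ and, up to automorphisms, $\chi$ is the deleted permutation character.
* **(b)** $S$ has Lie type in characteristic $p$, and $\chi$ is the Steinberg character.
* **(c)** $S=\mathrm{PSL}_2(2^f)$ and $d=p=2^f\pm1$. The field $\mathbb Q(\chi)$ is real of degree less than $p$. Exactly one character of degree $d$ is rational.
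* **(d)** $S=\mathrm{PSp}_{2h}(q)$ with $h\ge1$ and $q$ odd, and $\chi$ is one of the two Weil characters of degree $d=(q^h\pm1)/2$. They have field $\mathbb Q(\sqrt{q^*})$. They are fixed by field automorphisms and interchanged by the diagonal automorphism.
* **(e)** $S=\mathrm{PSL}_m(q)$ or $\mathrm{PSU}_m(q)$, with $\epsilon=1$ or $-1$ respectively. Here $m$ is an odd prime not dividing $q-\epsilon$, and $d=(q^m-\epsilon)/(q-\epsilon)$. The characters of degree $d$ are the distinct Weil characters $\chi_\lambda$, indexed by the nontrivial characters $\lambda$ of $C_{q-\epsilon}$. If $\lambda$ has order $e$, then $\mathbb Q(\chi_\lambda)=\mathbb Q(\zeta_e)$. Field automorphisms act naturally on $\lambda$, and the inverse transpose inverts $\lambda$.
* **(f)** $S=\mathrm{Sp}_6(2)$ with $d=7$; or $S=M_{11},M_{12}$ with $d=11$; or $S=M_{24},Co_2,Co_3$ with $d=23$.

The characters in (a), (b) and (f) are rational. In (e), each admissible $e\in\{2,3,4,6\}$ gives a single atom.

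The order formulas and Zsigmondy's theorem show that $d=|S|_p$ in (b)–(f), and that the Sylow $p$-subgroups are cyclic in (c)–(f). An alternating group of degree at least 9 occurs only in (a). Consequently **the abstract group $S$ determines $d$**.

**(Q3)** [G] A proper subgroup of prime power index in a nonabelian simple group is one of the following:

* a point stabilizer in an alternating group;
* a point or hyperplane stabilizer in some $\mathrm{PSL}_h(q)$;
* a subgroup of index $11,11,23,27$ in $\mathrm{PSL}_2(11),M_{11},M_{23},\mathrm{PSp}_4(3)$ respectively.

**(Q4)** A 2-transitive group has a unique minimal normal subgroup, which is either regular elementary abelian or nonabelian simple. By the list in [C], a simple 2-transitive group of degree $p^a+1$ is $\mathrm{Alt}(p^a+1)$, $\mathrm{PSL}_2(p^a)$, $\mathrm{PSU}_3(p^{a/3})$, $M_{11}$, $M_{12}$ or $M_{24}$.

**(Q5)** [KL, §5.3] For $N\ge9$, a nontrivial projective representation of $\mathrm{Alt}(N)$ has degree at least $N-2$ in every characteristic. In non-defining characteristic, the Landazuri–Seitz lower bounds are:

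* $q-1$ for $\mathrm{PSL}_2(q)$ with $q$ even;
* $(q^h-1)/2$ for $\mathrm{PSp}_{2h}(q)$ with $q$ odd;
* $q^{m-1}-1$ for $\mathrm{PSL}_m(q)$ with $m\ge3$;
* $(q^m-q)/(q+1)$ for $\mathrm{PSU}_m(q)$ with $m$ odd.

None of the exceptions to these bounds occurs in rows 3–7 with $d\ge11$.

**(Q6)** Tits' lemma [S, (1.6)]: in a simple group of Lie type in characteristic $p$, every proper subgroup containing a Sylow $p$-subgroup lies in a proper parabolic subgroup.

## 3. Fields and normalizers

**Lemma 1.**

1. Let a finite group $N\le\mathrm{GL}_{p^k}(K)$ act homogeneously, with absolutely irreducible constituent $\theta$. Then $\theta(1)$ and $[K(\theta):K]$ are powers of $p$, and $\theta$ has Schur index 1. Thus the $K$-span of $N$ is isomorphic to $M_{\theta(1)}(K(\theta))$.
2. Suppose that $[K(\zeta_e):K]$ is a power of $p$ greater than 1. Then $K$ is special, $e\in\{\ell,2\ell\}$, and $K(\zeta_e)=L$.

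*Proof.* (1) The number $\theta(1)[K(\theta):K]$ divides $p^k$. The Schur index divides $\theta(1)$. If it exceeded 1, then (Q1) would give $p-1\mid2p^k$, which is false.

(2) Here $e>2$, so $\varphi(e)=2p^b$ for some $b$. The abelian field $K(\zeta_e)$ has degree twice an odd number, so $K$ is its only quadratic subfield. Hence $K\subset\mathbb Q(\zeta_e)$ and $b\ge1$.

Since $\varphi(e)\equiv2\pmod 4$, we have $e=\ell^c$ or $2\ell^c$ for an odd prime $\ell$. If $c>1$, then $\ell=p$ and $p-1\mid 2p^b$, which is false. ∎

**Lemma 2.** Let $E\le\mathrm{GL}_d(F)$ be a product of atoms. Let $(S_i,\chi_i)$ be its distinct atoms, with multiplicities $t_i$. Then $N_{\mathrm{GL}_d(F)}(E)=F^\times\times\widehat E$, and $X(E)$ is the largest finite subgroup of this normalizer. Moreover,
$$\widehat S_i\cong\mathrm{Aut}(S_i)_{\chi_i},\qquad X(E)=\mu_F\times\prod_i\big(\widehat S_i\wr\mathrm{Sym}(t_i)\big),$$
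where the symmetric groups permute tensor factors.

*Proof.* The group $\mathrm{SL}_d(F)$ has no nontrivial scalars, so $\widehat E$ embeds in $\mathrm{Aut}(E)$ and is finite. The $d$-th power map is bijective on $\mu_F$. So every element of finite order lies in $\mu_F\times\mathrm{SL}_d(F)$, and $X(E)$ is the largest finite subgroup of the normalizer $N$.

Suppose that $E=S$ is a single atom. Then $N/F^\times\cong\mathrm{Aut}(S)_\chi$. It suffices to show that $N$ is generated by scalars and elements of finite order.

In case (a), $N=F^\times\cdot\mathrm{Sym}(d+1)$. Otherwise $d=|S|_p$, so $\chi$ has $p$-defect zero and restricts to the regular character of a Sylow $p$-subgroup $P$. The fixed space of $P$ is therefore a line $Fv$. By the Frattini argument, $N=F^\times SR$, where $R$ is the stabilizer of $v$ in $N_N(P)$. The group $R$ is finite because $R\cap F^\times=1$.

In general, an element of $N$ permutes the simple factors of $E$, and can only interchange equal atoms. After composing it with a permutation of tensor factors, we get a tensor product of elements normalizing the individual atoms. The assertions follow. ∎

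In particular, $\widehat E$ does not change when the field is enlarged. If $E$ has rational character, then so does $\widehat E$.

**Lemma 3.** Let $K$ be special, and let $E\le\mathrm{GL}_d(L)$ be a possibly empty product of special atoms. Let $M$ be its normalizer in the group of $\mathrm{Gal}(L/K)$-semilinear bijections of $L^d$. Then $M$ has a finite subgroup $Y(E)$ containing a conjugate of every finite subgroup of $M$. Moreover, $Y(E)\cap\mathrm{GL}_d(L)=X(E)$.

*Proof.* As above, a Sylow $p$-subgroup $P$ of $E$ has a one-dimensional fixed space $Lv$. The stabilizer $R$ of $v$ in $N_M(P)$ is finite, and $M=L^\times ER$.

By Lemma 2, $B=X(E)$ is normal in $M$. Put $Y=BR$. Then $Y\cap \mathrm{GL}_d(L)=B$ and
$$M/B=(L^\times/\mu_L)\rtimes(Y/B),\qquad Y/B\le\mathrm{Gal}(L/K).$$
The group $L^\times/\mu_L$ is torsion-free. So it suffices to show that $H^1(\Delta,L^\times/\mu_L)=0$ for every $\Delta\le\mathrm{Gal}(L/K)$. By Hilbert's Theorem 90, this group embeds in $H^2(\Delta,\mu_L)$. The latter vanishes because $|\Delta|$ and $|\mu_L|$ are coprime. ∎

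## 4. Inclusions between atoms

Call a pair $(\mathrm{PSL}_m(q),\chi_\lambda)$ from (Q2)(e) with $e>2$ *monomial*.

**Lemma 4.** If $S$ is an $F$-atom that is not monomial, then $\widehat S\le\widehat T$ for some basic $F$-atom $T$ of the same degree.

*Proof.* By Lemma 2, it suffices to embed $\mathrm{Aut}(S)_\chi$ in $\mathrm{Aut}(T)_\psi$ so that $\psi|_S=\chi$. Such embeddings may be composed. We go through the non-basic cases of (Q2), noting that in (c) the character must be rational.

*Doubly transitive cases.* For the Steinberg characters of $\mathrm{PSL}_2(q)$ and $\mathrm{PSU}_3(q)$, use the action of $\mathrm{Aut}(S)$ on the $d+1$ Sylow $p$-subgroups. For the Mathieu groups, $\mathrm{Aut}(S)_\chi=S$ acts 2-transitively on $d+1$ points. In both cases we get an embedding in $\mathrm{Sym}(d+1)$. The atom $\mathrm{Alt}(6)=\mathrm{PSp}_2(9)$ belongs to the symplectic case below.

*Degree 7.* The group $\mathrm{Sp}_6(2)$ contains $\mathrm{Sym}(8)$, $\mathrm{Aut}(\mathrm{PSL}_2(8))$ and $\mathrm{Aut}(\mathrm{PSU}_3(3))$. Its character of degree 7 restricts to the rational irreducible character of degree 7 of each socle [A].

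*Symplectic groups.* Let $S=\mathrm{PSp}_{2h}(r^f)$ and $s=hf$. Restrict scalars and compose the form with the trace. If $\sqrt{r^*}\in F$, this embeds $S$, together with its field automorphisms, in $\mathrm{PSp}_{2s}(r)$. Otherwise $f$ is even, and we get an embedding in $\mathrm{PSp}_s(r^2)$ extended by its field automorphism. Weil characters restrict to Weil characters under these embeddings.

*The case $S=\mathrm{PSL}_m(3)$ with $\sqrt{-3}\in F$.* In $\mathrm{PSp}_{2m}(3)$, the stabilizer of an unordered pair of complementary Lagrangians is $\mathrm{Aut}(S)$. The Weil module of degree $(3^m-1)/2$ restricts to the $S$-module of odd functions on $\mathbb F_3^m$, which affords $\chi$. ∎

We record a numerical fact.

$(*)$ *In rows 3–7 with $d\ge11$, the natural module has dimension less than $d/2$, while the Landazuri–Seitz bound is at least $d/2$.*

The second assertion is immediate from (Q5). The first is clear for natural dimension at most 4. In the other cases use $(3^s-1)/2>4s$ for $s\ge3$, and $(2^m+1)/3>2m$ for $m\ge5$.

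**Lemma 5.**

1. An atom in row 2 has no proper absolutely irreducible subgroup.
2. If $S\le T$ are basic $F$-atoms of the same degree $d$, then $S=T$.

*Proof.* (1) Such a subgroup has order divisible by $d$. By (Q6) it lies in a proper parabolic subgroup $Q$. The module is regular for a Sylow $p$-subgroup, so the fixed space of $O_p(Q)$ is nonzero and proper. It is $Q$-invariant, a contradiction.

(2) If $T$ is in row 1, then $S$ is 2-transitive of degree $d+1$, and (Q4) gives $S=T$. If $T$ is in row 2, use (1). So assume that $T$ is in rows 3–8. It has cyclic Sylow $p$-subgroups, so $S$ is not in row 2.

We treat three degrees directly.

* For $d=5$, the groups are $\mathrm{Alt}(6)$, $\mathrm{PSp}_4(3)$ and $\mathrm{PSL}_2(11)$. The first two are never basic over the same field. Orders exclude the other inclusions.
* For $d=7$, the groups are $\mathrm{Sp}_6(2)$ and the smaller group $\mathrm{PSU}_3(3)$ with $e=4$. The first has rational character and the second does not.
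* For $d=23$, the groups are $\mathrm{Alt}(24)$, $\mathrm{PSL}_2(47)$, $Co_2$ and $Co_3$. Orders exclude proper inclusions in the last three.

In all other cases $d\ge11$ and $T$ is in rows 3–7. By $(*)$ and (Q5), $S$ is also in rows 3–7, with the same characteristic $r$. It remains to see that $F$, $r$ and $d$ determine the abstract group.

In rows 6 and 7, $q$ is the $r$-part of $d-1$. Moreover, $(d-1)/q\equiv1\pmod q$ in row 6, and $(d-1)/q\equiv-1\pmod q$ in row 7. Since $q$ is odd in row 6, at most one group occurs in these two rows together.

Suppose that $r$ is odd. The equation $r^s=2d\pm1$ determines $s$, and rows 4 and 5 exclude each other. If one of them occurs together with row 6 or 7, then $d\equiv1\pmod r$ forces $r=3$ and $d=(3^s-1)/2$. This is row 4, so $\sqrt{-3}\in F$. The previous paragraph then gives row 6 with $q=3$, which is excluded.

Suppose that $r=2$ and that rows 3 and 7 both occur. If $d=2^f+1$, then $(q^{m-1}-1)/(q+1)=1$, so $d=3$. If $d=2^f-1$, then $q=2$ and $2^m+4=3\cdot2^f$, so again $d=3$. Both are impossible. ∎

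## 5. Every maximal group is on the list

Let $G\le\mathrm{GL}(V)$ be irreducible and maximal finite, where $V=K^{p^k}$. Choose a system of imprimitivity with the largest number $w$ of blocks. The stabilizer of a block induces a primitive group $H$ on it, and $G\le H\wr\mathrm{Sym}(w)$. By maximality, equality holds and $H$ is maximal finite.

So we may assume that $G$ is primitive. Then every normal subgroup acts homogeneously, and Lemma 1 applies to it.

**Step 1: the generalized Fitting subgroup.** Suppose that $O_r(G)\ne1$ for a prime $r$. An absolutely irreducible constituent $\theta$ of this subgroup is faithful, so $\zeta_r\in K(\theta)$. Hence $r\ne p$. Since $\theta(1)$ is a power of both $r$ and $p$, it equals 1. Thus the Fitting subgroup of $G$ is cyclic of order prime to $p$.

Each component of $G$ also acts homogeneously, with a faithful irreducible character of $p$-power degree. Taking determinants shows that its centre is a $p$-group. This centre lies in the Fitting subgroup, so it is trivial. Hence every component occurs in (Q2).

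**Step 2: no component is monomial.** Suppose that $(S,\chi_\lambda)$ is a monomial component, with $S=\mathrm{PSL}_m(q)$ and $q=r^f$ for a prime $r$.

The integer $f$ is odd. Indeed, if $q=u^2$, then $d$ is the product of the coprime integers $(u^m-1)/(u-1)$ and $(u^m+1)/(u+1)$, both greater than 1.

We have $\mathrm{Out}(S)=C_f\times\langle\gamma\rangle$, where the involution $\gamma$ sends $\chi_\lambda$ to $\overline{\chi_\lambda}\neq\chi_\lambda$. Since $[K(\chi_\lambda):K]$ is odd, $\overline{\chi_\lambda}$ does not occur in $V$. So the image of $N_G(S)$ in $\mathrm{Out}(S)$ does not contain $\gamma$, and hence lies in $C_f$. Therefore $N_G(S)$ preserves the class $\mathcal R$ of stabilizers in $S=\mathrm{SL}_m(q)$ of nonzero vectors.

The character $\chi_\lambda$ is afforded by the functions $\phi$ on $\mathbb F_q^m\setminus\{0\}$ with $\phi(cv)=\lambda(c)\phi(v)$. The stabilizer of $v$ is transitive on the vectors outside $\langle v\rangle$. So it fixes exactly the functions supported on $\langle v\rangle$. The same holds for the Galois conjugates of $\chi_\lambda$, and therefore
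$$V=\bigoplus_{R\in\mathcal R}V^R.$$
The other components preserve each summand. The $G$-conjugates of this decomposition, one for each conjugate of $S$, thus have a common refinement. It is $G$-invariant, which contradicts primitivity.

By (Q2) and Lemma 1, each component is now a non-monomial $K$-atom or a special atom. Let $E_0$ and $E_1$ be the products of the components of these two kinds. Both are normal in $G$.

**Step 3: splitting off $E_0$.** Write $V=W\otimes_KU$, where $E_0$ is absolutely irreducible on $W$ and trivial on $U$. The group $G$ normalizes the span $\mathrm{End}(W)$ of $E_0$. Hence it normalizes $\widehat E_0$, and by maximality it contains $\widehat E_0$.

By Lemma 2, each element of $G$ acts on $\mathrm{End}(W)$ as an element of $\widehat E_0$ does. So
$$G=\widehat E_0\otimes C,\qquad C=C_G(E_0)\le\mathrm{GL}(U).$$
The group $C$ is primitive and maximal finite. Its generalized Fitting subgroup is $Z\times E_1$, with $Z$ cyclic.

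Apply Lemma 4 to the atoms of $E_0$, making the same choice for equal atoms. By Lemma 2 we get $X(E_0)\le X(E')$ for a product $E'$ of basic atoms. Maximality forces equality. Comparing components gives $E_0=E'$, so the atoms of $E_0$ are basic.

**Step 4: the group $C$.** By Lemma 1, the span of $Z\times E_1$ is a full matrix algebra over $K$, or over $L$ with $K$ special.

In the first case $E_1=1$ and $Z$ is scalar. The generalized Fitting subgroup contains its centralizer, so $C=\mu_K$ and $U=K$. Thus $G$ has type I.

In the second case write the span as $M_d(L)$. Let $B=\mu_L\times\widehat E_1$ be the largest finite group of its units normalizing $E_1$. Then $C$ normalizes $B$, so $B\le C$ and $Z=\mu_L$. An element of $C$ centralizing $L$ acts on $M_d(L)$ as an element of $\widehat E_1$ does, by Skolem–Noether and Lemma 2. Hence
$$C_C(L)=\widehat E_1\,C_C(Z\times E_1)=B.$$

Let $\theta$ be the character of $B$ on $L^d$. An element of $C$ fixing $\theta$ centralizes $\mu_L$, and so lies in $B$. Thus $\mathrm{Ind}_B^C\theta$ is irreducible. It occurs once in $U\otimes_K\mathbb C$, by Lemma 1. By Frobenius reciprocity $\theta$ also occurs once, so $U=L^d$. Lemma 3 now gives $C=Y(E_1)$ up to conjugacy.

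Finally, $E_1\ne1$. Otherwise $C=\mu_L\rtimes\mathrm{Gal}(L/K)$, of order $2\ell p^b$. By Lemma 3, this group is conjugate to the normalizer of a Sylow $\ell$-subgroup in $\pm\mathrm{PSL}_2(\ell)\le\mathrm{GL}_{p^b}(K)$, so it is not maximal. Thus $G$ has type II.

## 6. There are no inclusions between the listed groups

**Lemma 6.** If $E$ is a product of basic $F$-atoms, then $X(E)$ is primitive, even over $\mathbb C$. The groups $H$ of type II are primitive over $K$.

*Proof.* Suppose that $X(E)$ has a nontrivial system of imprimitivity. Let $M$ be the stabilizer in $E=\prod S_i$ of a block $B$. Then $M$ has $p$-power index in $E$, so each $M_i=M\cap S_i$ has $p$-power index in $S_i$.

By (Q3), either $M_i=S_i$, or $S_i$ is in row 3 or 6 and $M_i$ is a maximal parabolic subgroup of index $\deg S_i$. Each $M_i$ is self-normalizing in $S_i$, so $M=\prod M_i$.

Choose $i$ with $M_i\ne S_i$. Then $M_i$ acts on $B$ by a nontrivial linear character, which induces the character of $S_i$. In rows 3 and 6 we have $\widehat S_i=\mathrm{Aut}(S_i)$. Since $E$ is transitive on the blocks, every outer automorphism of $S_i$ has a representative that preserves $M_i$ and this linear character.

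This is impossible. In row 6, the graph automorphism moves the class of $M_i$. In row 3, the Frobenius automorphism acts on $M_i/M_i'\cong\mathbb F_{2^f}^\times$ by squaring, and so fixes no nontrivial linear character.

A group of type II contains the group $X(E_0\otimes E_1)$ over $L$, so it is irreducible over $K$. Its normal subgroup $\langle\zeta_\ell\rangle$ fixes every block of any system, because the number of blocks is a power of $p$. The blocks are therefore $L$-subspaces, and the first assertion applies. ∎

For a wreath product $H\wr\mathrm{Sym}(w)$ on $V=V_1\oplus\dots\oplus V_w$, write $A=\{\pm1\}^w$ for the normal subgroup of sign changes.

**Lemma 7.** Let $H$ be primitive of $p$-power degree with $-1\in H$, and let $w>1$ be a power of $p$. Then $H\wr\mathrm{Sym}(w)$ is irreducible, and $\{V_i\}$ is its only nontrivial system of imprimitivity.

*Proof.* The $V_i$ are the distinct weight spaces of $A$, which gives irreducibility. Any system has an odd number of blocks, so the normal 2-subgroup $A$ fixes each block. Each block is therefore the sum of its intersections with the $V_i$. Since $H$ is primitive, each $V_i$ lies in a single block. Since $\mathrm{Sym}(w)$ is primitive on $w$ points, a nontrivial system equals $\{V_i\}$. ∎

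**Proposition 8.** Let $E$ and $E'$ be products of basic $F$-atoms. If $X(E)\le X(E')$, then $E=E'$.

*Proof.* Write $E=\prod S_i$ and $E'=\prod T_j$, with $E'$ acting on $\bigotimes W_j$.

*First, $E$ normalizes every $T_j$.* Suppose that $O$ is an $E$-orbit of factors, of length $o>1$. By Lemma 2, $E$ acts on $W_O=\bigotimes_{j\in O}W_j$, and this action is absolutely irreducible. Write $E=N\times N'$, where $N$ is the kernel of the action on $O$. Write the character of $W_O$ as $\psi\times\psi'$.

The degree $\psi'(1)$ is a power of $p$ dividing $o!$, so $\psi'(1)<p^o\le\dim W_O$. Hence $\psi$ is nontrivial.

The perfect group $N$ acts on each $W_j$ through $T_j$. The characters of these actions, for $j\in O$, are all equal to a single character $\rho$, because $N'$ centralizes $N$ and is transitive on $O$. Thus $\rho^o=\psi'(1)\psi$.

Both $(\mathrm{Sym}^2\rho)\rho^{o-2}$ and $(\Lambda^2\rho)\rho^{o-2}$ are then multiples of $\psi$. Subtracting them and comparing degrees gives
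$$\frac{\rho(g^2)}{\rho(1)}=\Big(\frac{\rho(g)}{\rho(1)}\Big)^2\qquad\text{whenever }\rho(g)\ne0 .$$
If $0<|\rho(g)|<\rho(1)$, iterating this identity would give infinitely many values of $\rho$. So $\psi$ vanishes on all elements that do not act as scalars. But $N/\ker\psi$ is a nontrivial group with trivial centre. Hence $\psi$ is a multiple of its regular character, contradicting irreducibility.

Since $E$ is perfect and each $\widehat T_j/T_j$ is solvable, we obtain $E\le E'$.

*Second, the projection of $E$ to each $T_j$ is simple.* This projection is absolutely irreducible on $W_j$, and is isomorphic to a product of some of the $S_i$. If $T_j$ is in row 1, the projection is 2-transitive, hence simple by (Q4). In row 2 it equals $T_j$, by Lemma 5. In the other rows it has cyclic Sylow $p$-subgroups, while $p$ divides every $|S_i|$.

So exactly one factor $S_{i(j)}$ acts nontrivially on $W_j$, and it acts absolutely irreducibly. The module of the atom $S_i$ is therefore $\bigotimes_{i(j)=i}W_j$. Since $S_i$ has only one nontrivial character degree that is a power of $p$, this tensor product has a single factor. Lemma 5 now gives $S_{i(j)}=T_j$. ∎

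For a product $E$ and a power $w$ of $p$, define a subgroup $D\le X(E)\wr\mathrm{Sym}(w)$ by
$$D=E\quad\text{if }w=1,\qquad D=(E^w\times A_0)\rtimes\mathrm{Alt}(w)\quad\text{if }w>1.$$
Here $A_0\le A$ is the group of even sign changes. If $w>1$, then $w\ge5$ is odd, and $A_0$ has $w$ distinct weights. It follows that $D$ is perfect and absolutely irreducible.

**Proposition 9.** Let $E$ and $E'$ be products of basic $F$-atoms, and let $w>1$. Then $G=X(E)\wr\mathrm{Sym}(w)$ is not conjugate to a subgroup of $X(E')$.

*Proof.* Suppose that $G\le X(E')$, and let $n$ be the degree.

An element of $X(E')$ that permutes the tensor factors nontrivially has trace of absolute value at most $n/5$. Indeed, a cycle on $c$ factors of degree $d$ contributes a factor of absolute value at most $d$, in place of $d^c$.

The group $G$ is generated by elements acting trivially on at least $w-2$ blocks. Their traces have absolute value at least $(1-2/w)n\ge3n/5$ if we take as generators the elements of the individual base factors and the transpositions. So $G$ preserves every tensor factor.

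*The product $E'$ has only one factor.* Otherwise $V=U_1\otimes U_2$ as a $G$-module, with both dimensions greater than 1. Let $\Omega_i$ be the set of weights of $A$ on $U_i$, written additively. By Clifford's theorem, $|\Omega_i|$ is a power of $p$. The set $\Omega_1+\Omega_2$ consists of the $w$ coordinate weights, which are linearly independent over $\mathbb F_2$.

If both $\Omega_i$ have at least five elements, choose $b\ne b'$ in $\Omega_2$ and $a\neq a'$ in $\Omega_1$ with $a+a'\ne b+b'$. The four weights $a+b$, $a+b'$, $a'+b$, $a'+b'$ are distinct and sum to zero, a contradiction.

So we may assume that $A$ acts by scalars on $U_2$. Then $V_i=U_{1,i}\otimes U_2$, where the $U_{1,i}$ are the weight spaces in $U_1$. The first base factor of $G$ preserves each $U_{1,i}$ and is trivial on $V_2$. It therefore acts by scalars on $U_2$. This contradicts its irreducibility on $V_1$.

Thus $E'=T$ is an atom. The group $D$ is a proper, absolutely irreducible subgroup of $T$. Lemma 5 excludes row 2.

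In row 1, $D$ is 2-transitive, so its abelian normal subgroup $A_0$ is regular. Every nontrivial character of $A_0$ then occurs in $V$. This gives $w=2^{w-1}-1$, which is false for $w\geq5$.

In rows 3–8, $D$ has cyclic Sylow $p$-subgroups. This forces $E=1$ and $w=n=p$. For $p\ge11$, rows 3–7 cannot contain $\mathrm{Alt}(p)$, by $(*)$ and (Q5).

In the remaining cases, $2^{p-1}p!$ divides $|G/\mu_F|$ and hence divides $|\widehat T|$. For $p=5$ the possible orders of $\widehat T$ are $720$, $660$ and $25920$, none divisible by $2^7$. For $p=7$ they are $6048$ and $1451520$, neither divisible by $2^{10}$. For $p=23$, neither $|Co_2|$ nor $|Co_3|$ is divisible by 13. ∎

### Proof of Theorem A

Lemmas 6 and 7 show that the listed groups are irreducible, and that they are primitive exactly when $w=1$.

Let $G=H\wr\mathrm{Sym}(w)$ be listed. By Minkowski's bound it lies in a maximal finite group $G'$. By §5, $G'=H'\wr\mathrm{Sym}(w')$ is also listed. We show that $G=G'$.

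If $w'>1$, Lemmas 6 and 7 show that the two block systems coincide. Then $w=w'$ and $H\le H'$. So it suffices to treat the case $w'=1$. If $H$ and $H'$ both have type I, Propositions 8 and 9 apply.

When $H$ has type II, regard $V$ as an $L$-space and put $E=E_0\otimes E_1$. This is a product of basic $L$-atoms, and its character $\chi_E$ generates $L$ over $K$. The group $G$ contains $X(E)\wr\mathrm{Sym}(w)$, formed over $L$, and hence contains $D$. Thus $\mathrm{End}_{KD}(V)$ is $K$ if $H$ has type I, and is $L$ if $H$ has type II.

**Case 1: $H'$ has type II.** The group $G'$ normalizes a copy $L'$ of $L$, and acts on it through an abelian group. So the perfect group $D$ centralizes $L'$. It follows that $H$ has type II and $L'=L$.

Taking centralizers of $L$ gives
$$X(E)\wr\mathrm{Sym}(w)\le X(E_0'\otimes E_1')$$
over $L$. By Propositions 8 and 9, $w=1$ and $E=E_0'\otimes E_1'$. Lemma 3 then gives $|G|=|G'|$.

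**Case 2: $H$ has type II and $G'=X(E')$ has type I.** We derive a contradiction. Write $E'=\prod T_j$. Let $z\in G$ be multiplication by $\zeta_\ell$. As a $K$-linear map, $z$ has exactly $(\ell-1)/2$ distinct eigenvalues.

If $z$ permuted the tensor factors of $E'$ nontrivially, it would act on some $\ell$ of them as a conjugate of a scalar multiple of the cyclic shift. It would then have $\ell$ eigenvalues. So $z=\bigotimes z_j$, with $z_j\in\widehat T_j$ and $z_j^\ell=1$.

Each nontrivial $z_j$ has at least $(\ell-1)/2$ eigenvalues. By the Cauchy–Davenport inequality, only one is nontrivial, say $z_1$.

A rational matrix of order $\ell$ has at least $\ell-1$ eigenvalues, so $T_1$ is not rational. Hence $T_1$ is in row 4, with $r=\ell$ and $\ell^s=2d\pm1$. Since $\ell\equiv1\pmod p$, the sign is $+$. Then $s$ is odd, and Zsigmondy's theorem forces $s=1$.

Thus $\widehat T_1=\mathrm{PSL}_2(\ell)$, of degree $(\ell-1)/2$. In this group $z_1$ has simple eigenvalues and centralizer $\langle z_1\rangle$.

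The diagonal copy of $E$ in $G$ is perfect and centralizes $z$. It therefore normalizes $T_1$ and acts trivially on the first tensor factor. Each eigenspace of $z$ in $V\otimes_K\mathbb C$ then affords the character of $E$ on the remaining factors, which is $K$-valued. But the $\zeta_\ell$-eigenspace affords $w\chi_E$, which is not $K$-valued. This is a contradiction.

Hence every listed group is maximal finite.

Finally, $G$ determines $w$ and the class of $H$, by Lemma 7. The components of $H$, with their representations, determine the type and the multisets of atoms. In type II they do so up to $\mathrm{Gal}(L/K)$. Conversely, these data determine the class of $H$, by Lemmas 2 and 3. Galois conjugate choices of $E_1$ are conjugate under the coordinatewise Galois action, which is $K$-linear. ∎

## 7. Symplectic groups

### Proof of Theorem B

Let $n=p^k$, and let $G\le\mathrm{GL}_{2n}(\mathbb Q)$ be finite and irreducible. Its commuting algebra is a division algebra, say of index $c$ over its centre $Z$. Then $c^2[Z:\mathbb Q]$ divides $2p^k$, so $c$ is a power of $p$. By (Q1), $c=1$. So the commuting algebra is the abelian number field $Z$.

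By [K1, Lemma 2.3], $G$ is symplectic if and only if its commuting algebra contains a totally complex field. As $[Z:\mathbb Q]$ divides $2p^k$, this holds if and only if $Z$ contains an imaginary quadratic field. That field $K(G)$ is then unique.

Every finite symplectic overgroup $G'$ of $G$ satisfies $K(G')=K(G)$. Hence the s.i.m.f. groups are exactly the $\mathbb Q$-irreducible maximal finite subgroups of the groups $\mathrm{GL}_n(K)$, with $K$ imaginary quadratic.

Let $V=K^n$ be an irreducible $KG$-module. Then $V\otimes_{\mathbb Q}K=V\oplus\overline V$. If the character of $V$ is not rational, these summands are non-isomorphic and Galois conjugate, so $V$ is $\mathbb Q$-irreducible. If the character is rational, then $\mathrm{End}_{\mathbb QG}(V)$ is noncommutative, so $V$ is $\mathbb Q$-reducible by the first paragraph.

We therefore select the groups of Theorem A with irrational character. For $K=\mathbb Q(i)$ and $K=\mathbb Q(\sqrt{-3})$, all groups qualify because of their scalars. Groups of type II qualify because of the element $\zeta_\ell$. For the other fields $\mu_K=\{\pm1\}$, and by Lemma 2 a group of type I qualifies exactly when one of its atoms is irrational. Such an atom is in row 4.

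A rational matrix conjugating $G$ to $G'$ carries $K(G)$ to $K(G')$, so it is $K$-linear or antilinear. By (Q2), the complex conjugate of the character of an atom is its image under a group automorphism. So complex conjugation fixes every atom, and no further classes are identified.

If $G$ lies in a wreath product of a smaller symplectic group, then $K(G)$ centralizes that wreath product and preserves its blocks. So $G$ is imprimitive over $K$. The converse is clear. Thus symplectic primitivity is the same as primitivity over $K$. ∎

### Proof of Corollary C

The imprimitive groups are $C_4\wr\mathrm{Sym}(p)$ and $C_6\wr\mathrm{Sym}(p)$. The primitive groups come from single basic atoms of degree $p$.

Over $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$ together, each group in rows 1, 3 and 8 contributes two classes. Row 7 contributes $\sum\omega(q)$.

If $2p-1=r^s$ with $s$ even, rows 4 and 5 contribute one class over each of these two fields. They contribute one more over $\mathbb Q(\sqrt{-r})$ if $3<r\equiv3\pmod4$. This gives $\delta$.

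If $2p+1=r^s$, then $s=1$ or $r=3$. The case $s=1$ contributes one class over $\mathbb Q(\sqrt{-r})$. In the case $r=3$, the group $\mathrm{PSp}_{2s}(3)$ replaces $\mathrm{PSL}_s(3)$ over $\mathbb Q(\sqrt{-3})$. With this replacement, row 6 contributes $2\nu$. This proves the formula.

By Brun's sieve, there are $O(x/\log^2x)$ primes $p\le x$ with $2p+1$ prime. The other non-constant terms are nonzero for only $O(x^{1/2}\log x)$ values of $p\le x$. The density statement follows. ∎

### The table

The columns with $n$ prime follow from Corollary C. For $n=5,7,11$, Theorem B gives $3,3,4$ primitive classes and $5,5,6$ classes in total, in agreement with [K1].

For $n=25$, the nine primitive groups $X(E)$ are as follows.

| $K$ | $E$ |
|---|---|
| $\mathbb Q(i)$ | $\mathrm{Alt}(26)$; $\mathrm{PSL}_2(49)$; $\mathrm{Alt}(6)\otimes\mathrm{Alt}(6)$ |
| $\mathbb Q(\sqrt{-3})$ | $\mathrm{Alt}(26)$; $\mathrm{PSL}_2(49)$; $\mathrm{PSp}_4(3)\otimes\mathrm{PSp}_4(3)$ |
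| $\mathbb Q(\sqrt{-7})$ | $\mathrm{PSp}_4(7)$ |
| $\mathbb Q(\sqrt{-11})$ | $\mathrm{PSL}_2(11)\otimes\mathrm{PSL}_2(11)$; $\mathrm{PSL}_2(11)\otimes\mathrm{Alt}(6)$ |

For $n=49$ there are six. The products $\mathrm{Alt}(50)$ and $\mathrm{Sp}_6(2)\otimes\mathrm{Sp}_6(2)$ occur over both $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$. The products $\mathrm{Sp}_6(2)\otimes\mathrm{PSU}_3(3)$ and $\mathrm{PSU}_3(3)\otimes\mathrm{PSU}_3(3)$ occur over $\mathbb Q(i)$.

In both dimensions there are $3+2$ imprimitive classes.
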